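# Sharper Bounds for Line Transversals of Convex Polyhedra in $\mathbb{R}^3$

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the set of line transversals of $k$ convex polyhedra in general position in $\mathbb{R}^3$, with $n$ facets in total, has complexity $O(n^2k\,2^{\alpha(k)})$, where $\alpha$ is the inverse Ackermann function. This improves both the bound $O(n^2k^{1+\varepsilon})$ of Kaplan, Rubin and Sharir and the bound $O(n^3\log n)$ of Agarwal.

For pairwise disjoint polyhedra we obtain the polynomially smaller bound $O(n^2k^{\varepsilon}+nk^2\,2^{\alpha(k)})$, for any $\varepsilon>0$. It is nearly tight for all $k$: we construct disjoint families of complexity $\Omega(n^2+nk^2)$. Both upper bounds follow from one estimate that is sensitive to the number of intersecting pairs.

# 1 Introduction

**Background.** Let $\mathcal P$ be a family of $k$ convex polyhedra in $\mathbb{R}^3$ with $n$ facets altogether, and let $\mathcal T(\mathcal P)$ be the set of lines that meet all of them. As is customary [7, 10], we measure the complexity of $\mathcal T(\mathcal P)$ by counting *extremal stabbing lines*. These are the transversals that are held rigidly by the edges and vertices at which they are tangent.

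Pellegrini and Shor [10] proved the bound $O(n^{3+\varepsilon})$, and Agarwal [1] lowered it to $O(n^3\log n)$. A family of $n$ triangles can attain $\Omega(n^3)$ [9]. Koltun and Sharir [8] obtained a near-cubic bound for convex semi-algebraic sets of constant description complexity.

Bounds that involve $k$ began with Brönnimann et al. [4], who showed that $O(n^2k^2)$ lines are tangent to four of the polyhedra. The closest predecessor of this paper is the work of Kaplan, Rubin and Sharir [7]. They proved that the transversals meeting one fixed line have complexity $O(nk^{1+\varepsilon})$, and summed over all edges to get $O(n^2k^{1+\varepsilon})$. They also gave the lower bound $\Omega(n^2+nk^2)$ and asked for the gap to be closed. Later work treats geometric permutations [12] and the topology of $\mathcal T(\mathcal P)$ [5]. We know of no improvement of [1] or [7], even for disjoint polyhedra.

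**Our contribution.** Write $\beta(k)=2^{\alpha(k)}$. Let $n_P$ be the number of facets of $P$, let $\deg P$ be the number of other polyhedra that meet $P$, and put $\Delta=\frac1n\sum_P n_P\deg P$. We prove that $\mathcal T(\mathcal P)$ has complexity

$$O\bigl(n^2k^{\varepsilon}+(nk^2+n^2\Delta)\,\beta(k)\bigr).$$

Since $\Delta<k$, this is always $O(n^2k\beta(k))$. For disjoint polyhedra $\Delta=0$, and the bound answers the question of [7] up to a factor $k^\varepsilon$. At $k=\sqrt n$, for example, it replaces $n^{5/2+\varepsilon}$ by $n^{2+\varepsilon}$.

The fixed-line bound of [7] is nearly tight, so summing it over the edges cannot give this result. We work instead with the lines that touch two fixed edges, and study the gaps between consecutive groups of transversals among them. A gap either contains many shallow events, or contains a line that is extreme in a certain convex cone, or is accounted for by the second common transversal of four lines. A parity argument shows that gaps of the last kind cannot dominate.

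Several ingredients are borrowed. Fixing stabbing orders by separating planes is due to Wenger [14], and we use it as in [7]. Charging a gap to quadratically many shallow events is adapted from Rubin's analysis of kinetic Delaunay triangulations [11]; see also [2]. Our use of the fact that four lines have at most two transversals parallels his use of the assumption that four points are cocircular at most twice. The sampling arguments are those of Clarkson and Shor [6].

Section 3 presents the argument, and the appendices supply the deferred proofs.

# 2 Preliminaries

As in [7], the polyhedra are in general position. In particular, edges of different polyhedra are skew. Truncating far away, we may assume that the polyhedra are bounded. We call their vertices *corners*, and reserve the word *vertex* for a line tangent to four polyhedra. All lines are oriented. The *depth* of a line is the number of polyhedra it misses.

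**Theorem 2.1** (Brönnimann et al. [4]; see also [7, Theorem 2.1]). *(a) There are $O(n^2k^2)$ vertices. (b) For polyhedra $P,Q$ and a generic line $\ell_0$, only $O(n_P+n_Q)$ pairs of edges carry a common tangent of $P$ and $Q$ that meets $\ell_0$.*

A projective transformation shows that $\ell_0$ may lie at infinity.

Fix a subfamily $\mathcal Q\subseteq\mathcal P$; depth now refers to $\mathcal Q$. Let $\mathcal Q_p$ contain each member of $\mathcal Q$ independently with probability $p$. Consider a line defined by $d$ polyhedra and of depth $O(t)$, where $t\ge2$. With probability $\Omega(t^{-d})$, the sample $\mathcal Q_{1/t}$ contains these $d$ polyhedra and none that the line misses. We refer to this fact as *sampling* [6].

**Contacts.** For lines $\ell=p+\mathbb{R}d$ and $\ell'=p'+\mathbb{R}d'$, put $\langle\ell,\ell'\rangle=\det(p'-p,d,d')$. Only its sign will matter. A line *touches* $P$ at an edge $e$ if it meets $P$ in a single point, interior to $e$. We then orient $e$ so that a nearby line misses $P$ exactly when $\langle\cdot,e\rangle>0$. The oriented edge is a *contact*, and $e(s)$ is an increasing affine parametrization of it. The *facet planes* of $e$ are the planes of its two facets.

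**Walls.** Let $e$ be an edge of $P$. Its *walls* are its facet planes together with, for each $R\in\mathcal Q\setminus\{P\}$ and each component $I$ of $e\setminus R$, a plane that has $I$ strictly on one side and $R$ weakly on the other. If $e$ meets $R$, we take the plane of the facet of $R$ where $I$ ends. Otherwise we take a generic separating plane. *If $P\cap R=\emptyset$, we use one plane for all edges of $P$.*

Translated to the origin, the walls of $e$ cut the space of directions into open convex cones, the *chambers* of $e$. By construction:

**(O)** The lines that pass through a fixed component $I$ of $e\setminus R$, have direction in a fixed closed chamber, and meet $R$, either all meet $R$ before $I$ or all meet it after $I$.

Consequently, for $p\in e$, the directions in a closed chamber whose lines through $p$ meet $R$ form a convex cone.

**Sheets and tracks.** Choose contacts $e,e'$ on different polyhedra, an order in which they are met, and a chamber of each. The lines conforming to these choices form a *sheet* $\Omega$. We represent the line through $e(s)$ and $e'(s')$ by the point $(s,s')$. Its direction vector is affine in $(s,s')$, so $\Omega$ is an open convex polygon. Property (O) gives:

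**(C)** On a horizontal or vertical chord of $\overline\Omega$, the lines meeting a given polyhedron form an interval. Hence a point between two points of the chord has depth at most the sum of their depths.

A *track* is a maximal connected set of lines that have three fixed contacts and are parallel to no wall of these contacts. It is an arc of a regulus, along which all three contact points move strictly monotonically. It lies in three sheets, and in each it is part of the graph of a Möbius map. In a sheet, a track is *upper* if the lines meeting its third polyhedron lie below it, and *lower* otherwise. A vertex lies on four tracks and in six sheets. Along a track, the depth changes only at vertices, by one at each.

A *break* is a line that is tangent to three polyhedra but lies on no track. Tracks end at breaks, and each break lies in the closure of $O(1)$ tracks and sheets.

All these notions also apply to a subfamily of $\mathcal Q$ for which we *retain the walls of $\mathcal Q$*. Put

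$$D(\mathcal Q)=\sum_{P\ne Q}n_Pn_Q+\sum_{P,Q,R\ \text{distinct}}w(P,Q,R),$$

where the sums range over $\mathcal Q$, and $w(P,Q,R)$ equals $n_P$ if $P\cap R=\emptyset$ and $n_Pn_Q$ otherwise.

**Lemma 2.2.** *Every subfamily of $\mathcal Q$, with the walls of $\mathcal Q$, has $O(t^2\beta(k)D(\mathcal Q))$ breaks of depth at most $t$, for $t\ge1$.*

**Two consequences of convexity.** Let $v\in\Omega$ lie on a track with third polyhedron $R$. Exactly one of the four closed axis-parallel quadrants with apex $v$ has the property that its points near $v$, other than $v$, miss $R$. Call this quadrant *forbidden*.

**Lemma 2.3.** *No point of $\overline\Omega\setminus\{v\}$ in the forbidden quadrant meets $R$.*

**Lemma 2.4.** *Let a line with direction in a chamber $C$ of $e$ have contact $e$ at a point $p$, and contact $f$ with $R$. Suppose that the segment $pp'\subseteq e$ misses both facet planes of $f$. Then every line $\ell$ through $p'$ that has direction in $\overline C$ and meets $R$ satisfies $\langle\ell,f\rangle\le0$.*

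# 3 The Complexity of $\mathcal T(\mathcal P)$

**Theorem 3.1.** *Let $\mathcal P$ consist of $k$ convex polyhedra in general position, with $n$ facets in total. For any $\varepsilon>0$, the complexity of $\mathcal T(\mathcal P)$ is $O(n^2k^\varepsilon+(nk^2+n^2\Delta)\beta(k))$.*

*Proof.* An extremal line tangent to at most two polyhedra is determined by two features (corners, edges, facets, or corner–facet incidences), so there are $O(n^2)$ such lines. One tangent to exactly three polyhedra is a break of depth $0$. Lemma 2.2 covers these, because $D(\mathcal P)\le n^2+nk^2+n^2\Delta$. It remains to bound $N(\mathcal P)$, where $N(\mathcal Q)$ is the number of depth-$0$ vertices of $\mathcal Q$.

**Tips and their slabs.** Let $v$ be a depth-$0$ vertex in a sheet $\Omega$ with contacts $e,e'$. Two tracks cross at $v$ in $\Omega$. Each has an *inner* half, of depth $0$ near $v$, and an *outer* half. We call $v$ a *tip*, with respect to $\Omega$ and one of its coordinates, if that coordinate changes in the same direction along both outer halves.

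Swap and reflect the axes so that both outer halves go to the right from $v=(s_0,s_0')$. One track is upper, with third contact $f$. The other is lower, with third contact $g$. Just to the right of $v$, the lower track is above the upper one.

Let $w=(s_1,s_1')$ be a depth-$0$ vertex or break in $\overline\Omega$ with the least abscissa $s_1>s_0$. Put $s_1=\infty$ if there is none. The *vertical slab* of the tip is $\overline\Omega\cap\{s_0\le s\le s_1\}$.

If $w$ exists, reflect so that $s_1'\ge s_0'$. By Lemma 2.3 the upper track is increasing, and hence so is the lower one. The northwest and southeast quadrants of $v$ are then forbidden, so $s_1'>s_0'$. In this case the tip also has a *horizontal slab*, $\overline\Omega\cap\{s_0'\le s'\le s_1'\}$.

*Each point of $\overline\Omega$ lies in $O(1)$ slabs.* Indeed, take two tips $v,\tilde v$ with the same choice of axes. By (C) their abscissas differ, say $s(\tilde v)>s_0$, and so $s_1\le s(\tilde v)$. If $\tilde v$ has a horizontal slab, its northwest quadrant is forbidden, so also $s_1'\le s'(\tilde v)$.

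Fix an integer $t\ge2$. A slab is *light* if it contains no break of depth at most $12t$ and fewer than $t^2/2$ vertices of depth at most $12t$. A tip is *heavy* if one of its slabs is not light. By sampling and Lemma 2.2, the number of heavy tips is

$$O\bigl(t^2\,\mathbf E\,N(\mathcal Q_{1/t})+t^2\beta(k)D(\mathcal Q)\bigr).\tag{1}$$

**Lemma 3.2.** *A light vertical slab has $s_1<\infty$. If it contains a point $b$ of depth greater than $5t$, then it is crossed from side to side by $t$ tracks of depth at most $6t$ whose third polyhedra are missed by $b$. Either all of them are upper tracks passing below $b$, or all are lower tracks passing above $b$. The same holds for horizontal slabs, with the axes exchanged.*

**Two further kinds of tips.** A line $\ell$ of depth at most $6t$ on a track is *marked* if its contacts can be labeled $e_1,e_2,e_3$ so that the following hold.

1. The track contains a vertex of depth at most $6t$, with fourth contact $f$, such that $p=\ell\cap e_1$ lies in a facet plane of $f$.
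2. We have $\langle\omega,e_2\rangle\langle\omega,e_3\rangle<0$, where $\omega$ is either the line of $e_1$ or a line joining $p$ to an endpoint of $f$.

The lines supporting the contacts $e,e',f,g$ of a tip $v$ have at most one common transversal other than $v$. We call it the *twin* $v'$. The twin is *ahead* on one of these contacts if it meets that edge on the side toward which the contact point moves along the outer halves in $\Omega$. (For $f$ and for $g$, only one outer half keeps the contact.) The tip is *returning* if:

- its two tracks have slopes of the same sign;
- the twin is ahead on $e$ and on $e'$; and
- if the twin meets both edges $f$ and $g$, it is ahead on at least one of them.

The next two lemmas are the core of the proof.

**Lemma 3.3.** *Every tip is heavy, or has a marked line in one of its slabs, or is returning.*

**Lemma 3.4.** *If $H$ tips are not returning, then $N(\mathcal Q)=O(H+\beta(k)D(\mathcal Q))$.*

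**Counting marked lines.** Fix $e_1$, a chamber $C$ of it, a point $p\in e_1$, and a line $\omega$ through $p$. For any subfamily, the directions in $C$ of its transversals through $p$ form a convex cone $K$.

Suppose that $\ell\in K$ has further contacts $e_2,e_3$ satisfying condition 2. The linear inequalities $\langle\cdot,e_2\rangle\le0$ and $\langle\cdot,e_3\rangle\le0$ describe $K$ near $\ell$, so they hold throughout $K$. A positive combination of the two forms vanishes at $\omega$. Thus the plane spanned by $\ell$ and $\omega$ supports $K$ and meets it only in the ray of $\ell$. At most two rays of $K$ have this property. By sampling, each choice of $(e_1,C,p,\omega)$ accounts for $O(t^2)$ marked lines.

The vertex in condition 1 lies in a sheet with contacts $e_1,f$, and that sheet leaves $O(1)$ choices for $(e_1,C,p,\omega)$. For $\mathcal R\subseteq\mathcal Q$, let $\Phi(\mathcal R)$ count the sheets, formed with the walls of $\mathcal Q$, that contain a depth-$0$ vertex of $\mathcal R$. Sampling again, the number of marked lines is $O(t^2\cdot t^4\,\mathbf E\,\Phi(\mathcal Q_{1/t}))$.

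If a sheet counted by $\Phi(\mathcal R)$ has no depth-$0$ break in its closure, then its rightmost depth-$0$ vertex is a tip with $s_1=\infty$. By Lemma 3.2 this tip is heavy for every threshold. Applying (1) to $\mathcal R$ with a second threshold $T\ge2$ gives

$$\Phi(\mathcal R)=O\bigl(T^2\,\mathbf E\,N(\mathcal R_{1/T})+T^2\beta(k)D(\mathcal Q)\bigr).$$

Each marked line lies in $O(1)$ slabs. Combining these estimates with Lemmas 3.3 and 3.4, we obtain, for an absolute constant $c$,

$$N(\mathcal Q)\le c\,t^2\,\mathbf E\,N(\mathcal Q_{1/t})+c\,t^6T^2\,\mathbf E\,N(\mathcal Q_{1/(tT)})+c\,t^6T^2\beta(k)D(\mathcal Q).\tag{2}$$

Appendix D shows that (2) implies the theorem. $\square$

Since $\Delta<k\le n$, taking $\varepsilon=1$ gives the following.

**Theorem 3.5 (Arbitrary polyhedra).** *For $k$ convex polyhedra in general position, with $n$ facets in total, $\mathcal T(\mathcal P)$ has complexity $O(n^2k\,2^{\alpha(k)})$. In particular, its complexity is $O(n^32^{\alpha(n)})$.*

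# 4 Extensions

**Theorem 4.1 (Disjoint polyhedra).** *If the polyhedra are also pairwise disjoint, then $\mathcal T(\mathcal P)$ has complexity $O(n^2k^\varepsilon+nk^2\,2^{\alpha(k)})$, for any $\varepsilon>0$. The same bound holds if each polyhedron meets $O(1+k^2/n)$ others.*

This is immediate from Theorem 3.1. Appendix E shows that the lower bound of [7] can be attained by disjoint polyhedra.

**Theorem 4.2.** *For $k\ge3$ and $n\ge10k$, there are $k$ pairwise disjoint convex polyhedra in general position, with at most $n$ facets, that have $\Omega(n^2+nk^2)$ extremal stabbing lines.*

# 5 Conclusion

The worst-case complexity for disjoint polyhedra is now known to be $n^2+nk^2$ up to a factor $k^\varepsilon$. For families with many intersecting pairs we improve the upper bound only by a subpolynomial factor, and a polynomial gap remains at intermediate values of $k$. The term $n^2\Delta$ arises only in Lemma 2.2, because an intersecting pair may need different walls for different edges. We leave open whether this term can be removed, and whether $\mathcal T(\mathcal P)$ can be computed in time close to the new bounds.

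# A Proof of Lemma 2.2

A break is tangent to some polyhedron $P$ and touches two others. It either passes through a corner $o$ of $P$, or meets an edge $e$ of $P$ and is parallel to a wall $h$ of $e$. Fix $o$, or fix $(e,h)$. By sampling, at the cost of a factor $O(t^2)$, it suffices to count such lines that touch two members of an arbitrary $\mathcal S\subseteq\mathcal Q\setminus\{P\}$ and meet all its members.

*Lines through $o$* (compare [3]). Separate $o$ by a plane from each member of $\mathcal S$ that does not contain it. These planes cut the sphere of directions into cells, and in each cell the transversals through $o$ form a convex polygon. The silhouette of $Q$ seen from $o$ is a convex curve with $O(n_Q)$ sides, and it crosses each great circle at most twice. So the polygons have $O(\sum_{Q\in\mathcal S}(n_Q+|\mathcal S|))$ sides on silhouettes. Summing over $o$ gives $O(D(\mathcal Q))$.

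*Lines through $e$ parallel to $h$* (compare [7, Lemma 2.2]). Parametrize these lines by their direction $\theta$ and their point $e(s)$. For fixed $\theta$, each polyhedron is met for an interval of values of $s$. As $\theta$ ranges over the directions tangent to $P$ at $e$, the endpoints of these intervals trace some number $a(e,h)$ of arcs. Any two arcs cross at most twice, and at most $2k$ are present at any $\theta$.

The lines to be counted are vertices of the region between two envelopes of these arcs. Split the $\theta$-range after every $k$ arc endpoints. In each part apply the bound $\lambda_4(m)=O(m2^{\alpha(m)})$ on the envelope of $m$ arcs that pairwise cross at most twice [13]. This gives $O(a(e,h)\beta(k))$ lines.

We always have $a(e,h)=O(\sum_{Q\ne P}n_Q)$. We use this for the facet planes of $e$ and for the walls of polyhedra that meet $P$. If $R$ is disjoint from $P$, all edges of $P$ share the wall $h$. Theorem 2.1(b), applied to the line at infinity of $h$, then gives

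$$\sum_{e\subset P}a(e,h)=O\Bigl(\sum_{Q\ne P}(n_P+n_Q)\Bigr).$$

Altogether $\sum a(e,h)=O(D(\mathcal Q))$. $\square$

# B Proofs of Lemmas 2.3 and 2.4

**Proof of Lemma 2.3.** On the boundary of the quadrant, use (C). Suppose that $y\in\overline\Omega$ is interior to the quadrant and meets $R$. Let $v$ meet $e,e'$ at $p_0,p_0'$, and let $y$ meet them at $p_1,p_1'$. Write $v\cap R=ap_0+bp_0'$ with $a+b=1$.

Let $\phi$ be a nonzero affine function that vanishes on $v$ and is nonpositive on $R$. That the quadrant is forbidden means that $a\phi(p_1)>0$ and $b\phi(p_1')>0$.

Suppose that neither $p_0p_1$ nor $p_0'p_1'$ meets $R$. By (O), $y$ meets $R$ at a point $a_1p_1+b_1p_1'$, where $a_1,b_1$ have the signs of $a,b$. Then $\phi>0$ at this point, which is impossible.

So one of the segments, say $p_0p_1$, meets $R$. Then $\phi(p_1)<0$, so $a<0$, $b>0$ and $\phi(p_1')>0$. Hence $p_0'p_1'$ misses $R$, and $v$ meets $R$ on the side of $e'$ away from $e$. But some point of the segment $vy\subset\overline\Omega$ represents a line through $p_0p_1\cap R$. That line meets $R$ on the side of $e'$ toward $e$, contradicting (O). $\square$

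**Proof of Lemma 2.4.** Let the facet planes of $f$ be $h_1=0$ and $h_2=0$, with $h_1,h_2\le0$ on $R$. After relabeling, $h_1>0>h_2$ at $p$, and therefore on all of $pp'$. In particular, $pp'$ misses $R$. By (O), all the lines in question meet $R$ on the same side of $e$, say after it.

For a line oriented from a point $y$ to a point $q$, the quantity $\langle yq,f\rangle$ is a fixed nonzero multiple of $h_1(y)h_2(q)-h_2(y)h_1(q)$. This expression is nonpositive for $y\in pp'$ and $q\in R$. Taking $y=p$, and $q$ interior to $R$ near the contact point, shows that the multiple is positive. $\square$

# C Details of the Proof of Theorem 3.1

**Proof of Lemma 3.2.** We begin with an observation. Suppose that $2t$ distinct tracks each have a point of depth at most $d\le5t$ in the light slab. A track with at least $t$ vertices in the slab has $t$ of depth at most $d+t$, namely those nearest the given point. Each vertex lies on two tracks of $\Omega$, so fewer than $t$ tracks are of this kind. The others have depth at most $d+t$ throughout the slab. They cannot end in it, since it contains no shallow break. So at least $t$ of the tracks cross the slab at depth at most $d+t$.

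Next we show that some track crosses the slab at depth at most $3t$. This also gives $s_1<\infty$. Consider the vertical chord through $v$. If at least $2t$ polyhedra are missed somewhere on it, take the $2t$ whose intervals end nearest to $v$. These endpoints have depth less than $2t$, so they are not breaks and lie on tracks. The observation applies.

Otherwise, all but fewer than $2t$ polyhedra are met along the whole chord. Move the chord to the right, and suppose that one of these polyhedra first has a tangent $y$ on it within the slab. Up to and including that moment, all points have depth less than $2t$. So $y$ is not a break, and it lies on a track in $\Omega$. But then part of the chord misses that polyhedron, a contradiction. Thus the whole slab has depth less than $2t$, and the tracks through $v$ cross it.

Finally, the vertical chord through $b$ contains a point $y$ of depth at most $3t$. On the way from $y$ to $b$ we leave the intervals of at least $2t$ polyhedra. The first $2t$ exit points have depth at most $5t$. Apply the observation to their tracks. $\square$

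**Proof of Lemma 3.3.** Suppose that both slabs are light and contain no marked line. We show that the tip is returning. The situation is symmetric under exchanging the axes together with $f$ and $g$.

Let $B=[s_0,s_1]\times[s_0',s_1']$, which need not lie in $\overline\Omega$. The lines in $B$ that are coplanar with $f$ form an increasing Möbius arc $M_f$, running from $v$ to the top or right side of $B$. Within $B$, we have $\langle\cdot,f\rangle>0$ exactly northwest of $M_f$. Define $M_g$ likewise, and let $R$ be the polyhedron of $f$.

Along $M_f$, the intersection point $q$ with the projective line of $f$ moves monotonically and without repetition. Its order relative to the points on $e$ and $e'$ changes only if $q$ passes through infinity, and then it changes relative to both.

Say that $f$ *expires* if some line of $M_f$ lies in a facet plane of $f$. A line of $M_f$ lies in such a plane exactly when its point on $e$ does, and exactly when its point on $e'$ does.

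**Claim.** *If $f$ expires, then there are a point $b\in M_f$ and $t$ increasing upper tracks, crossing the vertical slab at depth at most $6t$, such that $q$ stays in $f$ up to $b$ and $M_f$ lies above these tracks from $b$ onward.*

*Step 1: finding the tracks.* Let $c=(s_F,s_F')$ be the first line of $M_f$ in a facet plane $F$ of $f$. Let $b^*$ be the first line of $M_f$ that equals $c$ or passes through an endpoint of $f$. The lines before $b^*$ touch $R$ at $f$. Let $b$ be the last point of $\overline\Omega$ on $M_f$ up to and including $b^*$. It is a break, so its depth exceeds $12t$.

Apply Lemma 3.2 to $b$ and the vertical slab. There are two cases.

- **(U)** We get upper tracks passing below $b$. They pass above $v$ and weakly above $w$.
- **(L)** We get lower tracks passing above $b$. They pass below $v$, so they contain a point of depth at most $6t$ directly to the left of $b$. By (C), there is no such point directly to its right. Hence Lemma 3.2 gives $t$ tracks across the *horizontal* slab that pass to the left of $b$, to the right of $v$, and weakly to the right of $w$. We use these tracks instead.

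Let $\gamma$ be any of the $t$ tracks. Two Möbius graphs meet at most twice, so $M_f$ meets $\gamma$ exactly once between $v$ and $b$. The meeting point is a vertex $x$ with fourth contact $f$. Let $\gamma^+$ be the part of $\gamma$ after $x$, up to the end of its slab. It ends weakly northeast of $w$. So it is increasing, and it meets both $s=s_F$ and $s'=s_F'$.

*Step 2: coordinates.* Let $e_1,e_2$ be $e,e'$ in some order, and let $e_3$ be the third contact of $\gamma$. Their lines span a doubly ruled quadric. Its section by $F$ is a nondegenerate conic, which identifies the two rulings projectively. We can therefore choose projective coordinates with the following properties.

- The line $\ell_\tau$ of the ruling containing $\gamma$ meets the line with parameter $u$ of the other ruling at $[1:\tau:u:\tau u]$.
- The plane $F$ is given by equality of the two middle coordinates.
- The two lines $\ell_\tau$ that meet the line of $f$ are $x=\ell_\infty$ and $x'=\ell_0$.
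- $\gamma^+=\{\ell_\tau:-\infty<\tau\le\tau^*\}$.

Let $u_i$ be the parameter of $e_i$. The line of $e_i$ meets $F$ at $p_i=[1:u_i:u_i:u_i^2]$, which lies on $\ell_{u_i}$. By Step 1 we may assume that $u_1<u_2\le\tau^*$.

An endpoint of $f$ has the form $o=[\lambda:0:0:\mu]$. Put $o_{ij}=\mu+\lambda u_iu_j$, which is nonzero by general position. The oriented edge $e_j$ is $\sigma_j(1,0,u_j,0)\wedge(0,1,0,u_j)$, with $\sigma_j=\pm1$. Expanding determinants gives, up to a common factor,

$$\langle e_i,e_j\rangle=\sigma_i\sigma_j(u_i-u_j)^2,\qquad \langle p_io,e_j\rangle=\sigma_j(u_i-u_j)\,o_{ij}.$$

If $\sigma_2\ne\sigma_3$, then $\ell_{u_1}$ is marked, with $\omega=e_1$. If $\sigma_1\ne\sigma_3$, then $\ell_{u_2}$ is marked. So all $\sigma_j$ agree. For $\{i,j,l\}=\{1,2,3\}$, put

$$W_i=(u_i-u_j)(u_i-u_l)\,o_{ij}\,o_{il}.$$

If $W_i<0$ and $u_i\le\tau^*$, then $\ell_{u_i}$ is marked, with $\omega=p_io$. Hence $W_1,W_2>0$. Since $W_1W_2W_3$ is the negative of a square, $W_3<0$, and so $u_3>\tau^*$. Now $u_1<u_2<u_3$, and $W_1,W_2>0$ says that, for *both* endpoints $o$ of $f$,

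$$o_{12}\,o_{13}>0\quad\text{and}\quad o_{12}\,o_{23}<0.\tag{3}$$

*Step 3: $u_3<0$.* Suppose first that $u_2>0$. Then $x'\in\gamma^+$, and one of its coordinates lies between those of $x$ and $c$. So $x'$ lies on $M_f$ between $x$ and $c$. Its other coordinate is then also between those of $x$ and $c$, which gives $u_1>0$.

The point $x'$ lies in $\Omega$ and comes after $b$, so it comes after $b^*$. If $x'$ met the segment $f$, then $q$ would have left $f$ and returned through infinity. The lines $v$ and $x'$ would then meet $R$ on opposite sides of $e$. This contradicts (O), because $e([s_0,s_F))$ misses $R$.

Thus $x$ meets the segment $f$ and $x'$ does not. So the endpoints of $f$ separate $[0:0:0:1]$ from $[1:0:0:0]$, and one of them has $\lambda\mu>0$. For that endpoint all $o_{ij}$ have the same sign, contradicting (3).

Suppose next that $u_2<0<u_3$. Then $u_1u_3<u_2u_3<u_1u_2$, so $o_{23}$ lies between $o_{13}$ and $o_{12}$. This also contradicts (3).

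Hence $\tau^*<u_3<0$, so $x'\notin\gamma^+$ and $M_f$ does not meet $\gamma^+$. In case (U) this proves the Claim.

*Step 4: case (L) is impossible.* Here $\gamma^+$ starts northwest of $M_f$ and avoids $x'$, so $\langle\cdot,f\rangle>0$ on all of $\gamma^+$.

The plane through $f$ and $\ell_\tau\cap e_i$ is determined by the ratio $\tau/u_i$. This ratio decreases from $+\infty$ and equals $1$ at $F$. For $i=1$, no facet plane of $f$ occurs before $F$. For $i=3$, the ratio stays above $1$ on $\gamma^+$, so the contact point on $e_3$ meets no facet plane of $f$. By Lemma 2.4, applied to $x$ and $e_3$, *no line of $\gamma^+$ meets $R$*.

Now consider the box with opposite corners $b$ and $w$. The arc $\gamma^+$ attains every abscissa and every ordinate of this box, so the corresponding segments of $e$ and $e'$ miss $R$. By (O), the lines $b$ and $w$ meet $R$ in the same order relative to $e$ and $e'$. Join a point of $b\cap R$ to a point of $w\cap R$ by a segment. The lines through the points of this segment that meet $e$ and $e'$ form a path in the box from $b$ to $w$, and all of them meet $R$. Since $\gamma^+$ passes to the left of $b$ and weakly to the right of $w$, it meets this path. This contradiction proves the Claim.

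*Step 5: the twin.* The arc $M_f$ reaches the top side of $B$. If $f$ expires, this follows from the Claim. If $f$ does not expire and $M_f$ ended on the right side below $w$, then $\langle w,f\rangle>0$, contrary to Lemma 2.4 for $v$ and $e$. Symmetrically, $M_g$ reaches the right side. Since $M_g$ starts above $M_f$, the two arcs meet again in $B$. The meeting point is the twin $v'$, which is thus ahead on $e$ and $e'$.

Suppose that $v'$ meets both edges $f$ and $g$ but is ahead on neither. Then $q$ passes through infinity before $v'$, and one of the following holds.

- **(a)** *$f$ expires.* By the Claim, $v'$ lies above $t$ upper tracks.
- **(b)** *$f$ does not expire.* Then $e'([s_0',s_1'])$ misses $R$. From $v'$ onward, $q$ stays in $f$, so these lines of $M_f$ meet $R$ on the side of $e'$ opposite to that for $v$. The corresponding wall of $e'$ gives a straight line in the $(s,s')$-plane that separates them from $\overline\Omega$. The diagonal $vw$ lies in $\overline\Omega$, and $M_f$ ends on the top side of $B$. So $v'$ lies northwest of the diagonal and outside $\overline\Omega$. By convexity, no point of $\overline\Omega$ lies directly above $v'$.

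Symmetrically, one of the following holds for $g$.

- **(a′)** There are $t$ increasing lower tracks that pass to the left of $v'$ and continue to points weakly to the right of $w$. In particular, they pass above $v'$.
- **(b′)** The twin lies southeast of the diagonal, and no point of $\overline\Omega$ lies directly to its right.

Case (b) contradicts both (a′) and (b′). By symmetry, (b′) contradicts (a). If (a) and (a′) both hold, each upper track is below each lower track at the abscissa of $v'$, and weakly above it at $s_1$. This gives $t^2$ vertices of depth at most $6t$ in a light slab, which is impossible. The tip is therefore returning. $\square$

**Proof of Lemma 3.4.** Call a depth-$0$ vertex *soft* if all its tips are returning. At most $H$ depth-$0$ vertices are not soft.

*A sign identity.* Number the contacts $e_1,\dots,e_4$ of a vertex $v$ in their order along $v$. For $i\ne l$, let $S_{il}=\pm1$ be the direction in which the point on $e_i$ moves along the outer half of the track that omits $e_l$. We claim that

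$$S_{il}S_{li}=(-1)^{i+l}.\tag{4}$$

Take $v$ to be the $z$-axis. Let $z_i$ be the height of the $i$th contact, and let $E_i\in\mathbb{R}^2$ be the horizontal part of its direction. Along the outer half omitting $e_l$, the horizontal velocity of the line at height $z$ is an affine function $X_l(z)\in\mathbb{R}^2$. For $i\ne l$, the vector $X_l(z_i)$ is a positive multiple of $S_{il}E_i$. With the plane suitably oriented, $\det(E_l,X_l(z_l))>0$ for all $l$.

The polynomial $\det(X_i(z),X_l(z))$ has degree at most two and vanishes at the other two heights. Its sign is $-S_{il}$ at $z_i$ and $S_{li}$ at $z_l$. So $S_{il}=S_{li}$ exactly when just one other contact lies between $e_i$ and $e_l$. This proves (4).

*Types of soft vertices.* Let $\{i,j,l,m\}=\{1,2,3,4\}$. In the sheet of $e_i,e_j$, the two slopes have signs $S_{il}S_{jl}$ and $S_{im}S_{jm}$. If these differ, then $v$ is a tip for one of the two coordinates, and this tip is not returning. At a soft vertex they therefore have a common value $\chi_{ij}$.

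Since $\chi_{ij}\chi_{jl}\chi_{li}=1$, we can write $\chi_{ij}=\delta_i\delta_j$, and then $S_{il}=\delta_i\eta_l$, with all $\delta_i,\eta_l=\pm1$. The vertex is a tip in the sheet of $e_i,e_j$ exactly when $\eta_l=\eta_m$. By (4), the signs $\delta_i\eta_i$ alternate.

The pattern $\eta_i=\eta_j\ne\eta_l=\eta_m$ cannot occur. It would make $v$ a returning tip both for $e_i,e_j$ and for $e_l,e_m$, so the twin would meet all four edges. The first tip puts the twin ahead on one of $e_l,e_m$, say on $e_l$, in direction $S_{lm}$. The second puts it on $e_l$ in direction $S_{li}=-S_{lm}$.

Call a pair $\{i,j\}$ *positive* if $\chi_{ij}=1$, and *diagonal* if $|i-j|=2$. Taking indices modulo $4$, two types of soft vertices remain.

- **Type I:** all $\eta_i$ agree. The positive pairs are the two diagonal pairs, and both give tips.
- **Type II:** one sign $\eta_i$ differs from the other three. There are three positive pairs. The pairs $\{i,i\pm1\}$ give tips and are not diagonal. The pair $\{i-1,i+1\}$ is diagonal and gives no tip.

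Let $N_1$ and $N_2$ be the numbers of vertices of these types.

*Double counting.* In each sheet, the depth-$0$ portions of tracks form simple curves. Cut them at the vertices that are not soft. This leaves cycles and paths. Each path ends at such vertices or at depth-$0$ breaks, so there are $Z=O(H+\beta(k)D(\mathcal Q))$ paths.

The sign of the slope is constant along each cycle or path, and we consider only those of positive slope. Their tips are the points where the abscissa reverses direction. Three consecutive reversals would put three points of the curve on a vertical line, contrary to (C). Hence a path has at most two tips, and a cycle has exactly two. Each soft vertex supplies two such tips, so the number $Y$ of positive cycles satisfies

$$Y\ge N_1+N_2-Z.$$

No cycle has only two vertices. They would be twins, and the twin of the right one would lie behind it rather than ahead. So every positive cycle has a vertex that is not a tip. This vertex is of type II, and the cycle uses its diagonal pair. Thus $Y\le N_2$, which gives $N_1\le Z$.

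Along a cycle, record whether the third contact lies between the two fixed ones. This status is constant on each track, and it changes at a vertex exactly when the fixed pair is diagonal there. The number of changes around a positive cycle is even and, as just shown, nonzero. Counting positive diagonal pairs gives $2Y\le2N_1+N_2$, and hence $N_2\le2Z$. $\square$

# D Solving the Recurrence

We may assume that $\varepsilon\le1$. Put $\nu(p)=\mathbf E\,N(\mathcal P_p)$ and $A=nk^2+n^2\Delta$. The two sums defining $D$ range over pairs and triples, so $\mathbf E\,D(\mathcal P_p)\le p^2n^2+p^3A$. Averaging (2) over $\mathcal Q=\mathcal P_p$ gives

$$\nu(p)\le ct^2\,\nu(p/t)+ct^6T^2\,\nu\bigl(p/(tT)\bigr)+ct^6T^2\beta(k)\,(p^2n^2+p^3A).$$

Choose $t$ with $ct^{-\varepsilon}\le1/4$, and then $T$ with $ct^4T^{-\varepsilon}\le1/4$. Let

$$G(p)=\beta(k)\bigl(p^2n^2(pk)^\varepsilon+p^3A\bigr).$$

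We show by induction on $\lceil\log_2(pk)\rceil$ that $\nu(p)\le K\,G(p)$, for a constant $K$ depending only on $\varepsilon$.

For $p\le1/k$, Theorem 2.1(a) gives $\nu(p)=O(p^4n^2k^2)=O(G(p))$. For $p>1/k$, use $G(p/a)\le a^{-2-\varepsilon}G(p)$, valid for $a\ge1$, to obtain

$$\nu(p)\le(K/4+K/4+ct^6T^2)\,G(p).$$

This is at most $K\,G(p)$ once $K\ge2ct^6T^2$. Setting $p=1$ completes the proof of Theorem 3.1. $\square$

# E Proof of Theorem 4.2

We use flat polygons. The lines constructed below persist when the polygons are thickened into thin pyramids and perturbed into general position.

For $\Omega(n^2)$, place convex polygons with $\Theta(n)$ corners in the planes $z=0$ and $z=1$, and place $k-2$ large triangles in other horizontal planes. Every line through a corner of each of the two polygons is an extremal stabbing line.

For $\Omega(nk^2)$ we use thin plates near a common point, in the spirit of [7, 9], and separate them by scale. Let $r=\lfloor(k-1)/2\rfloor$. For $1\le i\le r$, put

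$$X_i=\rho_i\cdot\{(x,y,z):x=iz+\tfrac14,\ |z|\le1,\ |y|\le r+1\}.$$

Define $Y_i$ in the same way, with $x$ and $y$ exchanged and with its own scale factor. Each plate is a dilate of a compact set that avoids the origin, so rapidly growing scale factors make the $2r$ plates disjoint.

Consider the line through the origin with direction $(i+\frac14,\,j+\frac14,\,1)$. It crosses the top edges of $X_i$ and $Y_j$, and the relative interior of every other plate. The same holds for a nearby line through any point close enough to the origin.

Add a tiny horizontal convex polygon around the origin, with $\Theta(n)$ corners. If $k$ is even, also add a large distant horizontal triangle. Each corner of the tiny polygon then lies on $r^2$ extremal stabbing lines.

The better of the two constructions has $\Omega(n^2+nk^2)$ extremal stabbing lines. $\square$
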